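\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exa}[thm]{Example}
\newtheorem{sit}[thm]{}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\partial}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pl}{\operatorname{pl}}
\newcommand{\rk}{\operatorname{rk}}

\title[Sums of variables and of locally nilpotent derivations]
{Sums of variables and of locally nilpotent derivations on the affine plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification}: 14R10, 13N15, 14N07,
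32M17.\\
\mbox{\hspace{11pt}}{\it Key words}: variable, primitive width, locally
nilpotent derivation, weighted degree, Waring problem}

\begin{document}

\begin{abstract}
We show that the polynomial ring in two variables over a field of
characteristic zero has infinite additive primitive width. More precisely, for
$a,b\ge 1$ the monomial $x^ay^b$ is a sum of $\min(a,b)+1$ variables and of no
fewer. Likewise, there is no bound for the number of locally nilpotent summands
needed to write a divergence-free vector field on the plane. Both results come
from an extension of Sylvester's apolarity bound for binary forms to non-linear
coordinates.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section*{Introduction}

Let $K$ be a field of characteristic zero. An element of $K[x_1,\ldots,x_n]$ is
called a {\em variable}, or a {\em primitive element}, if it is the image of
$x_1$ under a $K$-automorphism. For $n\ge 2$ every polynomial $h$ is a finite
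sum of variables. The least number of summands is the {\em additive primitive
length} $\pl(h)$, and the supremum of these numbers is the {\em additive
primitive width} of the ring. By a theorem of Drensky \cite[Theorem 1.2]{Dr},
$$
\pl(h)\le \binom{d+n-1}{n-1}\qquad\text{if}\quad \deg h=d\ge 2 .
$$
This leaves open whether the length really grows with the degree. Related
structures point both ways: for certain relatively free Lie algebras there is an
absolute bound \cite{Dr}, whereas a non-abelian free group of finite rank has
infinite primitive width by a result of Bardakov, Shpilrain and Tolstykh
\cite{BST}.

In this paper we settle the problem for $n=2$ by showing that {\em the additive
primitive width of $K[x,y]$ is infinite, and Drensky's bound $d+1$ is sharp up
to a factor of $2$}. We are not aware of any earlier lower bound that grows with
$d$. The case $n\ge 3$ is not settled here (see Remarks \ref{final}).

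The same question arises for vector fields. A basic lemma of Anders\'en-Lempert
theory says that every divergence-free polynomial vector field on $\C^n$,
$n\ge2$, is a finite sum of shear fields, and that an arbitrary polynomial
vector field is a finite sum of shear and overshear fields \cite{An, AL, FK}.
Such splittings are also used in numerical integration \cite{MMQZ}. Shear fields
are locally nilpotent derivations of a special kind, and one may ask whether a
bounded number of summands suffices once all locally nilpotent derivations are
admitted.

In the plane both questions lead to representations
\begin{equation}\label{rep}
h=p_1(f_1)+\ldots+p_N(f_N),
\end{equation}
where the $f_i$ are variables and $p_i\in K[t]$. For linear $f_i$ this is a
classical subject, which goes back to Sylvester's work on binary forms; see
\cite[\S 1.3]{IK} and \cite{Sch}. In that case a count of parameters shows that
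$N$ must grow with $\deg h$. For non-linear $f_i$ there is no such count, since
the summands may have arbitrarily large degree and cancel almost completely
(Example \ref{cancel}). Our main result, Theorem \ref{main}, says that
Sylvester's bound survives this cancellation: {\em if $h\ne 0$ is as in
\eqref{rep}, then its form of highest degree is annihilated by a product of $N$
nonzero constant vector fields}. It has the following consequences.

\smallskip

{\em Sums of variables}: For $a,b\ge 1$ we have
$$
\pl(x^ay^b)=\min(a,b)+1
$$
(Theorem \ref{mono}). For comparison, the Waring rank of this monomial over $\C$
is $\max(a,b)+1$. A general complex binary form of degree $d\ge2$ has length
$\lfloor d/2\rfloor+1$, which equals its Waring rank (Corollary \ref{general}).

\smallskip

{\em Sums of vector fields}: The Hamiltonian vector field of $x^ay^b$ is a sum
of $\min(a,b)+1$ locally nilpotent derivations and of no fewer. Moreover, the
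number of summands in the Anders\'en-Lempert lemma for $\C^2$ remains unbounded
if each shear or overshear field may be conjugated by its own polynomial
automorphism (Theorem \ref{fields}). Similar lower bounds hold for cyclic
quotients of the plane and for the first Weyl algebra (Corollary \ref{toric} and
Theorem \ref{weyl}).

\smallskip

The proof proceeds by changing the grading. For any positive weights the leading
form of a variable is a power of a single prime. As long as this prime is the
same for all $f_i$ we move to a neighboring weighted degree, until the $f_i$
separate. There Jordan's lemma on binary forms rules out cancellation in large
degree, and the resulting estimate can be carried back without loss.

Section 1 collects what we need on locally nilpotent derivations. In Section 2
we introduce the weighted degrees and compare neighboring ones. The main
estimate is proved in Section 3 and applied in Section 4. Section 5 contains
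examples and the questions which remain open.

We write $A=K[x,y]$ throughout. A pair $(u,v)$ with $A=K[u,v]$ is called a {\em
coordinate system}.

\section{Variables and locally nilpotent derivations}

The following facts are standard.

\begin{prop}[see \cite{Ren, Fr}]\label{facts}
\mbox{}
\begin{enumerate}
\item[(a)] If $\delta$ is a locally nilpotent derivation of a $K$-domain and
$\delta(gh)=0$ with $gh\neq 0$, then $\delta(g)=\delta(h)=0$.
\item[(b)] Let $A$ be graded by positive rational weights of some coordinate
system. Then the homogeneous component of highest degree of a nonzero locally
nilpotent derivation of $A$ is locally nilpotent.
\item[(c)] If $K$ is algebraically closed, then a one-dimensional affine
$K$-domain with a nonzero locally nilpotent derivation is isomorphic to $K[t]$.
\item[(d)] {\em (Rentschler's Theorem)} Every locally nilpotent derivation of
$A$ equals $q(f)\,\p/\p g$ for some coordinate system $(f,g)$ and some
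$q\in K[t]$.
\end{enumerate}
\end{prop}

For $h\in A$ we let
$$
\p_h=\frac{\p h}{\p x}\frac{\p}{\p y}-\frac{\p h}{\p y}\frac{\p}{\p x}
$$
be its Hamiltonian vector field. These are exactly the derivations of divergence
zero, and $\p_h$ determines $h$ up to an additive constant. If $(x,y)$ is
replaced by another coordinate system, then $\p_h$ is multiplied by a nonzero
constant. In particular, in a coordinate system $(f,g)$ we have
$\p_{p(f)}=c\,p'(f)\,\p/\p g$ with $c\in K^*$. So Proposition \ref{facts}(d)
takes the following form.

\begin{cor}\label{ham}
The locally nilpotent derivations of $A$ are precisely the fields $\p_{p(f)}$,
where $f$ is a variable and $p\in K[t]$.
\end{cor}

\begin{nota}\label{womega}
From here to the end of Section 3 the field $K$ is algebraically closed. Given a
coordinate system $(u,v)$ and a real number $\omega\ge 1$, we let $w_\omega$ be
the weighted degree on $A$ with $w_\omega(u^iv^j)=i\omega+j$. The {\em leading
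form} of a nonzero polynomial is the sum of its terms of highest weighted
degree.
\end{nota}

The next lemma is well known and goes back to \cite{Ren}. The proof below is the
argument used by Flenner and Zaidenberg for \cite[Theorem 3.3]{FZ}.

\begin{lem}\label{lead}
Let $f$ be a variable and let $\omega\ge 1$ be rational. Then the
$w_\omega$-leading form of $f$ equals $cP^k$ with $c\in K^*$ and $k\ge 1$, where
$P$ is a homogeneous prime. If $\omega\notin\Z$, then one can take $P=u$ or
$P=v$.
\end{lem}

\begin{proof}
Let $F$ be the leading form of $f$. The component of highest degree of $\p_f$ is
$\delta:=\p_F\ne 0$. It is locally nilpotent by Corollary \ref{ham} and
Proposition \ref{facts}(b). Since $\delta(F)=0$, all prime factors of $F$ lie in
$\ker\delta$ by Proposition \ref{facts}(a).

Write $\omega=p/q$ in lowest terms. Up to scalars, the homogeneous primes are
$u$, $v$ and $u^q-\lambda v^p$ with $\lambda\in K^*$. Any two of them vanish
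simultaneously only at the origin, so $A$ is finite over the subalgebra they
generate. Hence $\ker\delta$ contains at most one of them, and $F=cP^k$.

We can write $\delta=P^s\delta'$ with a derivation $\delta'$ such that
$\delta'(A)\not\subseteq PA$. As $\delta'(P)=0$ we have
$\delta^j=P^{sj}\delta'^j$ for all $j$. Thus $\delta'$ is locally nilpotent, and
it induces a nonzero locally nilpotent derivation of $A/PA$. By Proposition
\ref{facts}(c) the curve $P=0$ is smooth. If $\omega\notin\Z$ then $p>q\ge 2$,
and this excludes $P=u^q-\lambda v^p$.
\end{proof}

\section{Weighted degrees on the plane}

The degrees considered in this section are, up to sign and normalization, points
of the valuative tree at infinity of Favre and Jonsson \cite{FJ}; see also
\cite{LP}. This explains our terminology, but the tree structure itself will not
be needed.

\subsection{Directions and multiplicities}

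\begin{defi}\label{adm}
A degree function $w$ on $A$ is {\em admissible of type $m$} if $m$ is a
positive integer and $w=w_m$ in some coordinate system $(u,v)$. The associated
graded ring is then
$$
\gr_wA=K[\bar u,\bar v],\qquad \deg\bar u=m,\quad \deg \bar v=1,
$$
where $\bar h\in \gr_wA$ denotes the leading form of $h\in A\setminus\{0\}$. A
{\em direction} at $w$ is a homogeneous prime element of $\gr_wA$, taken up to a
scalar. Thus the directions are
$$
\bar v\qquad\text{and}\qquad \bar u-\lambda\bar v^m\quad(\lambda\in K).
$$
By Lemma \ref{lead} the leading form of a variable $f$ is divisible by exactly
one direction $\ell$. We say that $f$ {\em points to $\ell$ at $w$}.
\end{defi}

\begin{defi}\label{mult}
For a direction $\ell$ at $w$ and a nonzero homogeneous element $F\in\gr_wA$ we
put
$$
\nu_\ell(F)=\frac{\deg\ell}{m}\,\ord_\ell F
\qquad\text{and}\qquad
\nu^*_\ell(F)=\frac{\deg F}{m}-\nu_\ell(F),
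$$
where $\ord_\ell F$ is the exponent of $\ell$ in $F$. For $h\in A\setminus\{0\}$
we let $\nu_\ell(h)=\nu_\ell(\bar h)$ and $\nu^*_\ell(h)=\nu^*_\ell(\bar h)$,
the leading form being taken for the degree to which $\ell$ belongs.
\end{defi}

Both numbers are nonnegative. The first one measures the part of $F$ in the
direction $\ell$, and the second one measures the remaining part.

\subsection{Neighboring degrees}

\begin{sit}\label{neigh}
Let $w$ be admissible of type $m$ and let $\ell$ be a direction at $w$. We
choose an admissible degree $w'$ of type $m'$ and a direction $\ell'$ at $w'$ as
follows.
\begin{enumerate}
\item[(i)] Suppose that $\deg\ell=1$. Then there is a coordinate system $(u,v)$
with $w=w_m$ and $\ell=\bar v$. This is automatic if $m\ge2$, and for $m=1$ it
is achieved by a linear change of $u,v$. We let $w'=w_{m+1}$ and $\ell'=\bar u$.
\item[(ii)] Suppose that $\deg\ell=m\ge 2$. A substitution
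$u\mapsto u-\lambda v^m$ does not change $w_m$, so there is a coordinate system
with $w=w_m$ and $\ell=\bar u$. We let $w'=w_{m-1}$ and $\ell'=\bar v$.
\end{enumerate}
One should think of $w'$ as the neighbor of $w$ in the direction $\ell$, and of
$\ell'$ as the direction leading back to $w$.
\end{sit}

\begin{prop}\label{step}
With the notation of \ref{neigh} the following hold.
\begin{enumerate}
\item[(a)] $\nu^*_\ell(h)\le\nu_{\ell'}(h)$ for every nonzero $h\in A$.
\item[(b)] If a variable $f$ points to $\ell$ at $w$, then it does not point to
$\ell'$ at $w'$, and
$$
2w'(f)-m'<2w(f)-m .
$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $n=\min(m,m')$. Then $(w,w')=(w_n,w_{n+1})$ in case (i) and
$(w,w')=(w_{n+1},w_n)$ in case (ii).

(a) Among the monomials in the $w_n$-leading form of $h$, let $u^av^b$ be the
one with least $b$. Among those in the $w_{n+1}$-leading form, let
$u^{a'}v^{b'}$ be the one with least $a'$. Since both occur in $h$,
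$$
na'+b'\le na+b\qquad\text{and}\qquad (n+1)a+b\le (n+1)a'+b' .
$$
Adding these inequalities gives $a\le a'$, and then the first one gives
$b'\le b$. By Definition \ref{mult},
\begin{align*}
\nu_{\bar v}(h)&=b/n, & \nu^*_{\bar v}(h)&=a &&\text{at } w_n,\\
\nu_{\bar u}(h)&=a', & \nu^*_{\bar u}(h)&=b'/(n+1) &&\text{at } w_{n+1}.
\end{align*}
So the assertion reads $a\le a'$ in case (i) and $b'/(n+1)\le b/n$ in case (ii),
and both hold.

(b) The function $\omega\mapsto w_\omega(f)$ is the maximum of the functions
$i\omega+j$, where $u^iv^j$ runs through the monomials of $f$. Its break points
are rational, and at a break point the leading form has at least two terms. By
Lemma \ref{lead}, for rational $\omega$ with $n<\omega<n+1$ the leading form is
a scalar multiple of a power of $u$ or of $v$. Hence the function is affine on
$[n,n+1]$, and there is a monomial $M=u^k$ or $M=v^k$, $k\ge1$, which occurs in
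the leading forms of $f$ for both $w_n$ and $w_{n+1}$.

In case (i) the variable $f$ points to $\bar v$ at $w$, so $M=v^k$. Therefore
the $w'$-leading form of $f$ is not divisible by $\ell'=\bar u$, and we have
$w'(f)=w(f)$ and $m'=m+1$. In case (ii) similarly $M=u^k$. Therefore the
$w'$-leading form is not divisible by $\ell'=\bar v$, and we have
$w'(f)=w(f)-k$ and $m'=m-1$. The inequality follows in both cases.
\end{proof}

\section{Leading forms of sums of polynomials in variables}

In this section we bound the multiplicities of the leading form of a sum
\eqref{rep} in terms of $N$ alone. The results are Proposition \ref{key} and
Theorem \ref{main}.

\subsection{Lemmas on binary forms}
We start with Jordan's lemma; see \cite[Appendix III]{GY} or \cite[\S1.3]{IK}.
Its short proof is included for convenience.

\begin{lem}\label{jordan}
Let $L_1,\ldots,L_r\in K[X,Y]$, $r\ge 1$, be pairwise non-proportional nonzero
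linear forms, and let $G_1,\ldots,G_r$ be nonzero forms of degree $e$ with
$G_1+\ldots+G_r=0$. Then
$$
\sum_{j=1}^r\,(e+1-\ord_{L_j}G_j)\ge e+2 .
$$
\end{lem}

\begin{proof}
Clearly $r\ge 2$. Put $k_j=e+1-\ord_{L_j}G_j\ge 1$ and $k=\sum k_j$. Let $D_j$
be a nonzero constant vector field with $D_jL_j=0$. As $G_j$ is a power of $L_j$
times a form of degree $k_j-1$, we have $D_j^{k_j}G_j=0$. Thus $G_1$ is
annihilated both by $D_1^{k_1}$ and by $\prod_{j\ge2}D_j^{k_j}$. These are
coprime forms in $\p/\p X$ and $\p/\p Y$ of degrees $k_1$ and $k-k_1$. Since
their resultant is nonzero, the ideal they generate contains all forms of degree
$\ge k-1$. If $e\ge k-1$, then all derivatives of $G_1$ of order $e$ vanish,
which is impossible as $G_1\neq0$. Hence $k\ge e+2$.
\end{proof}

We need the following weighted version.

\begin{lem}\label{wjordan}
Let $w$ be admissible of type $m$, let $\ell_1,\ldots,\ell_r$, $r\ge1$, be
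distinct directions at $w$, and let $F_1,\ldots,F_r\in\gr_wA$ be nonzero
homogeneous elements of the same degree $d$. Assume that
$\nu^*_{\ell_j}(F_j)\le n_j-1$ with positive integers $n_j$, and put
$n=\sum n_j$ and $F=\sum F_j$.
\begin{enumerate}
\item[(a)] If $F=0$, then $d/m<n-1$.
\item[(b)] If $F\ne0$, then $\nu_\ell(F)\le n-1$ for every direction
$\ell\notin\{\ell_1,\ldots,\ell_r\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $d=me+s$ with $0\le s<m$, and put $X=\bar u$, $Y=\bar v^m$. The
homogeneous elements of degree $d$ are the products $\bar v^sG(X,Y)$, where $G$
is a form of degree $e$. The directions $\bar v$ and $\bar u-\lambda\bar v^m$
correspond to the linear forms $Y$ and $X-\lambda Y$, respectively. If $\ell$
corresponds to $L$ and $G\neq 0$, then
\begin{equation}\label{nuG}
\nu_\ell(\bar v^sG)=
\begin{cases}
\ord_LG+s/m & \text{if } L=Y,\\
\ord_LG & \text{if } L\ne Y.
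\end{cases}
\end{equation}
Let $L_j$ correspond to $\ell_j$, write $F_j=\bar v^sG_j$, and put
$k_j=e+1-\ord_{L_j}G_j$ and $k=\sum k_j$. By \eqref{nuG} the number
$\nu^*_{\ell_j}(F_j)$ equals $k_j-1$ if $L_j=Y$, and $k_j-1+s/m$ otherwise.
Hence
\begin{equation}\label{kn}
k_j\le n_j,\qquad\text{and}\qquad k_j\le n_j-1\quad\text{if } s>0
\text{ and } L_j\ne Y .
\end{equation}

(a) Lemma \ref{jordan} gives $k\ge e+2$, and so $d/m<e+1\le k-1\le n-1$.

(b) Write $F=\bar v^sG$ and let $L$ correspond to $\ell$. Lemma \ref{jordan},
applied to the relation $G_1+\ldots+G_r-G=0$, gives
$k+(e+1-\ord_LG)\ge e+2$, that is, $\ord_LG\le k-1$. If $L\neq Y$ or $s=0$,
the assertion follows from \eqref{nuG} and $k\le n$. If $L=Y$ and $s>0$, then
all $L_j$ differ from $Y$. In this case \eqref{kn} yields $k\le n-1$, and so
$\nu_\ell(F)\le k-1+s/m<n-1$.
\end{proof}

\subsection{The main estimate}
If all $f_i$ point to $\ell$, then the leading form of each nonzero summand in
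\eqref{rep} is a scalar multiple of a power of $\ell$. The next proposition says
that the same is nearly true for the sum, however much cancellation occurs.

\begin{prop}\label{key}
Let $w$ be an admissible degree, and let $f_1,\ldots,f_N$ be variables which all
point to the same direction $\ell$ at $w$. Then
$$
\nu^*_\ell(h)\le N-1
$$
for every nonzero $h\in K[f_1]+\ldots+K[f_N]$.
\end{prop}

\begin{proof}
Let $m$ be the type of $w$. We argue by induction on the integer
$$
\mu=\max_{1\le i\le N}\,\bigl(2w(f_i)-m\bigr),
$$
simultaneously for all $w$, $\ell$ and $N$.

Suppose that $\mu\le0$, and let $(u,v)$ be a coordinate system with $w=w_m$.
Then $w(f_i)<m$, so $f_i\in K[v]$ for all $i$. Hence $\ell=\bar v$ and
$h\in K[v]$, and so $\nu^*_\ell(h)=0$.

Now let $\mu>0$, and choose $w'$, $m'$, $\ell'$ as in \ref{neigh}. By
Proposition \ref{step}(a) it is enough to show that
\begin{equation}\label{goal}
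\nu_{\ell'}(h)\le N-1 .
\end{equation}
Let $\ell_1,\ldots,\ell_r$ be the distinct directions to which the $f_i$ point
at $w'$. By Proposition \ref{step}(b) none of them equals $\ell'$. Write
$h=\sum p_i(f_i)$. Let $n_j$ be the number of indices $i$ such that $f_i$ points
to $\ell_j$, and let $h_j$ be the sum of the corresponding terms $p_i(f_i)$.
Thus $N=\sum n_j$ and $h=\sum h_j$. Again by Proposition \ref{step}(b) we have
$2w'(f_i)-m'<\mu$ for all $i$. So the induction hypothesis applies at $w'$ to
each of the $r$ groups and gives
$$
\nu^*_{\ell_j}(h_j)\le n_j-1\qquad\text{whenever } h_j\ne0 .
$$
Let $d$ be the maximum of $w'(h_j)$ over the nonzero $h_j$, and let
$F\in\gr_{w'}A$ be the sum of the leading forms of those $h_j$ which have degree
$d$. We apply Lemma \ref{wjordan} to these forms; here $n\le N$.

If $F\ne0$, then $F$ is the $w'$-leading form of $h$, and \eqref{goal} follows
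from Lemma \ref{wjordan}(b). If $F=0$, then Lemma \ref{wjordan}(a) gives
$$
\nu_{\ell'}(h)\le \frac{w'(h)}{m'}\le\frac{d}{m'}<N-1 .
$$
This proves \eqref{goal}.
\end{proof}

We now specialize to the usual degree on $K[x,y]$. It is admissible of type $1$,
and its directions are the nonzero linear forms.

\begin{thm}\label{main}
Let $f_1,\ldots,f_N$ be arbitrary variables. For each $i$ let $D_i$ be a nonzero
constant vector field annihilating the linear form to which $f_i$ points. Then
$$
D_1D_2\cdots D_N\,\bar h=0
$$
for every nonzero $h\in K[f_1]+\ldots+K[f_N]$, where $\bar h$ is the form of
highest degree of $h$.
\end{thm}

\begin{proof}
Let $\ell_1,\ldots,\ell_r$ be the distinct directions to which the $f_i$ point.
As in the previous proof we group the summands and write $h=\sum h_j$, where
$h_j$ collects the $n_j$ terms belonging to $\ell_j$. If $h_j\ne 0$, then by
Proposition \ref{key} the form $\bar h_j$ is a power of $\ell_j$ times a form of
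degree at most $n_j-1$. The operator $D=D_1\cdots D_N$ has $n_j$ factors
annihilating $\ell_j$, and so $D\bar h_j=0$.

Let $d$ be the largest degree of the $h_j$, and let $F$ be the sum of the
$\bar h_j$ of degree $d$. If $F\ne0$, then $\bar h=F$ and we are done. If $F=0$,
then $\deg h\le d<N-1$ by Lemma \ref{wjordan}(a). As $D$ has order $N$, again
$D\bar h=0$.
\end{proof}

\section{Applications}

From now on $K$ is again an arbitrary field of characteristic zero.

\subsection{Sums of variables}

\begin{defi}
The {\em rank} $\rk(h)$ of a non-constant polynomial $h\in A$ is the least $N$
for which $h$ admits a representation \eqref{rep}. For a nonzero binary form $F$
we let $\beta(F)$ be the least degree of a nonzero form in $\p/\p x$ and
$\p/\p y$, with coefficients in $K$, which annihilates $F$.
\end{defi}

The number $\beta(F)$ is computed by linear algebra, so it does not change under
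field extension. It is Sylvester's lower bound for the Waring rank of $F$; see
\cite[\S1.3]{IK}.

\begin{cor}\label{lower}
If $h\in A$ is non-constant and $\bar h$ is its form of highest degree, then
$$
\beta(\bar h)\le\rk(h)\le\pl(h)\le2\rk(h).
$$
\end{cor}

\begin{proof}
A variable remains a variable over the algebraic closure of $K$, so the first
inequality follows from Theorem \ref{main}. The second one is trivial. For the
third one, note that if $(f,g)$ is a coordinate system, then $p(f)$ is the sum
of the variables $g+p(f)$ and $-g$.
\end{proof}

\begin{thm}\label{mono}
Let $a\ge1$, and let $g\in K[y]$ have degree $b\ge a$. Then
$$
\rk(x^ag)=\pl(x^ag)=a+1 .
$$
In particular $\rk(x^ay^b)=\pl(x^ay^b)=\min(a,b)+1$ for all $a,b\ge1$.
\end{thm}

\begin{proof}
For $N\le a$ the $N+1$ partial derivatives of order $N$ of $x^ay^b$ are nonzero
multiples of distinct monomials. Hence $\beta(x^ay^b)\ge a+1$, and Corollary
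\ref{lower} gives the lower bound.

For the upper bound we choose distinct nonzero integers $c_0,\ldots,c_a$ with
sum zero and put $\gamma_i=\prod_{j\ne i}(c_i-c_j)^{-1}$. By Lagrange
interpolation, $\sum_i\gamma_ic_i^k$ is the coefficient of $t^a$ in the
remainder of $t^k$ modulo $\prod_i(t-c_i)$. So this sum equals $0$ for $k<a$,
it equals $1$ for $k=a$, and it equals $\sum c_i=0$ for $k=a+1$. The binomial
formula now gives
$$
x^ag=\sum_{i=0}^a\Bigl(c_iy+\frac{\gamma_i}{a+1}\,(c_ix+g)^{a+1}\Bigr).
$$
Since $(c_ix+g,\,y)$ is a coordinate system and $c_i\neq 0$, each summand is a
variable.
\end{proof}

Taking $a=\lfloor d/2\rfloor$ and $b=d-a$, and using the upper bound from
\cite{Dr} quoted in the Introduction, we obtain the following.

\begin{cor}\label{width}
The additive primitive width of $K[x,y]$ is infinite. For every $d\ge2$,
$$
\lfloor d/2\rfloor+1\;\le\;\max_{\deg h=d}\pl(h)\;\le\; d+1 .
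$$
\end{cor}

For a general form the non-linear variables give no gain over powers of linear
forms.

\begin{cor}\label{general}
If $K$ is algebraically closed and $F$ is a general binary form of degree
$d\ge2$, then $\rk(F)=\pl(F)=\lfloor d/2\rfloor+1$.
\end{cor}

\begin{proof}
Put $r=\lfloor d/2\rfloor+1\ge 2$. The condition $\beta(F)\ge r$ is open and
holds for $x^{r-1}y^{d-r+1}$. So the lower bound follows from Corollary
\ref{lower}. On the other hand, by Sylvester's theorem \cite[\S1.3]{IK} a
general $F$ equals $L_1^d+\ldots+L_r^d$ with nonzero linear forms $L_i$. Choose
a linear form $L$ independent of each $L_i$, and constants $c_i\in K^*$ with sum
zero. Then $F$ is the sum of the $r$ variables $c_iL+L_i^d$.
\end{proof}

\subsection{Sums of vector fields}
Let us say that a vector field is of {\em Jonqui\`eres type} if in some
coordinate system $(u,v)$ it has the form
\begin{equation}\label{jonq}
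(cu+c')\frac{\p}{\p u}+\bigl(p(u)v+q(u)\bigr)\frac{\p}{\p v},
\qquad c,c'\in K,\quad p,q\in K[t].
\end{equation}
This class contains the polynomial shear and overshear fields together with all
their conjugates under $\operatorname{Aut}A$.

\begin{thm}\label{fields}
Let $a,b\ge1$.
\begin{enumerate}
\item[(a)] For non-constant $h\in A$, the least number of locally nilpotent
derivations with sum $\p_h$ equals $\rk(h)$. In particular, for the
divergence-free field
$$
ax^{a-1}y^b\frac{\p}{\p y}-bx^ay^{b-1}\frac{\p}{\p x}
$$
this number is $\min(a,b)+1$.
\item[(b)] The field $x^{a+1}y^b\,\p/\p x$ is not a sum of fewer than
$\min(a,b)+1$ fields of Jonqui\`eres type.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Corollary \ref{ham}, $\p_h$ is a sum of $N$ locally nilpotent derivations
if and only if \eqref{rep} holds up to an additive constant. This constant can
be absorbed into $p_1$. The second assertion follows from Theorem \ref{mono}.

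(b) The divergence does not depend on the coordinate system, because a change of
coordinates has constant Jacobian. The field \eqref{jonq} has divergence
$c+p(u)\in K[u]$. So if $x^{a+1}y^b\,\p/\p x$ is a sum of $N$ such fields, then
its divergence $(a+1)x^ay^b$ has rank at most $N$. Now apply Theorem \ref{mono}.
\end{proof}

The result passes to cyclic quotients of the plane. Here we use that an action
of the additive group on a normal complex variety lifts to every finite normal
covering which is unramified in codimension one; see \cite[1.7]{FZ}.

\begin{cor}\label{toric}
Let the group $\Z_n$ of $n$-th roots of unity act on $\A^2_\C$ by
$\zeta.(x,y)=(\zeta x,\zeta^ey)$, where $\gcd(e,n)=1$. Then for every $N$ there
is a vector field on $\A^2_\C/\Z_n$ which is a finite sum of locally nilpotent
derivations, but not a sum of $N$ of them.
\end{cor}

\begin{proof}
Choose $j\ge1$ with $ej\equiv1\pmod n$, and $k\ge 2N$ with
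$k\equiv1+e\pmod n$. For every $c\in\C$ the Hamiltonian field of $(x+cy^j)^k$ is
locally nilpotent and $\Z_n$-invariant, so it descends to the quotient. The
monomial $h=x^{k-N}y^{jN}$ is a linear combination of the polynomials
$(x+cy^j)^k$. Hence $\p_h$ descends to a finite sum of locally nilpotent
derivations. A representation with $N$ summands would lift to $\A^2_\C$. This
contradicts Theorem \ref{fields}(a), since $\min(k-N,jN)\ge N$.
\end{proof}

\subsection{The Weyl algebra}
Let $W$ be the $K$-algebra generated by $x,y$ with the relation $[x,y]=1$. As
before, an element of $W$ is called primitive if it is the image of $x$ under a
$K$-automorphism.

\begin{thm}\label{weyl}
Every element of $W$ is a finite sum of primitive elements. For $a,b\ge1$ the
element $x^ay^b$ requires at least $\min(a,b)+1$ summands. In particular, $W$
has infinite additive primitive width.
\end{thm}

\begin{proof}
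Call $(u,v)$ a coordinate system of $W$ if $u,v$ generate $W$ and
$[u,v]\in K^*$. The primitive elements are exactly the members of coordinate
systems. By induction on the degree, $W$ is spanned by the powers of linear
forms in $x,y$. As in Corollary \ref{lower}, a polynomial in a primitive element
is a sum of two primitive elements. This gives the first assertion.

For the second one we may assume that $K$ is algebraically closed. If $(u,v)$ is
a coordinate system, then the ordered monomials $u^iv^j$ form a basis of $W$,
and we define $w_\omega$ by means of this basis. The associated graded ring is
the polynomial ring $K[\bar u,\bar v]$. For nonzero $f,g\in W$ the commutator
$[f,g]$ has degree at most $w_\omega(f)+w_\omega(g)-\omega-1$, and its component
in this degree is $[u,v]$ times the Jacobian of $\bar f,\bar g$ with respect to
$\bar u,\bar v$; see \cite[\S2]{Di}. If $f$ is primitive, then $[f,\cdot\,]$ is
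locally nilpotent on $W$. It follows that the Hamiltonian field of $\bar f$ is
locally nilpotent on $K[\bar u,\bar v]$. This is all that is used in the proof
of Lemma \ref{lead}, so the lemma holds for $W$.

The substitutions in \ref{neigh} take coordinate systems of $W$ to coordinate
systems and preserve $w_m$. Apart from this and Lemma \ref{lead}, Sections 2 and
3 use only the basis $u^iv^j$ and the graded rings. Hence Theorem \ref{main}
holds for $W$, and we conclude by the inequality
$\beta(x^ay^b)\ge\min(a,b)+1$.
\end{proof}

\section{Examples and final remarks}

The first example shows that the estimate of Proposition \ref{key} cannot be
improved, and that the degree of a sum gives no control over the degrees of its
summands.

\begin{exa}\label{cancel}
Let $M,N\ge2$ and $f_i=x+iy^M$ for $1\le i\le N$. For the usual degree all these
variables point to $y$. The $N$-th finite difference of the polynomial
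$t\mapsto(x+ty^M)^{N-1}$ vanishes, and so
$$
x^{N-1}=\sum_{i=1}^N(-1)^{i-1}\binom Ni f_i^{\,N-1}.
$$
Here $\nu^*_y(x^{N-1})=N-1$, while each summand has degree $M(N-1)$ with $M$
arbitrary.
\end{exa}

A variable defines a plane curve with one place at infinity. This property alone
does not give a lower bound.

\begin{exa}\label{oneplace}
Let $h\in\C[x,y]$ be nonzero, let $M>\deg h+1$, and put $G=x^{M-1}+y^M$. For
$\omega=M/(M-1)$ the $w_\omega$-leading form of $G+h$ in the coordinates $(x,y)$
is $G$. As $M$ and $M-1$ are coprime, the curves $G+h=0$ and $G=0$ have one
place at infinity. Thus $h=(G+h)-G$ is a sum of two polynomials with one place
at infinity. What fails for these polynomials is the second assertion of Lemma
\ref{lead}. For variables, a leading form such as $G$ is excluded because a
cuspidal curve carries no nonzero locally nilpotent derivation.
\end{exa}

\begin{rems}\label{final}
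1. In $K[x,y,z]$ every $h\in K[x,y]$ is the sum of the two variables $z+h$ and
$-z$. So our examples say nothing about three or more variables, and we do not
know whether the width is infinite there. For a single summand there is an
analogue of Lemma \ref{lead} in every dimension: by a theorem of Hadas and
Makar-Limanov \cite{HML}, the vertices of the Newton polytope of a constant of a
nonzero locally nilpotent derivation lie on coordinate hyperplanes. What is
missing is a substitute for Proposition \ref{step}.

2. Theorem \ref{fields} does not cover sums of arbitrary complete polynomial
vector fields on $\C^2$. For instance, the Hamiltonian field of $(xy)^a$ is
itself complete, although it requires $a+1$ locally nilpotent summands. We do
not know whether a bounded number of complete summands always suffices.

3. The exact value of the maximum in Corollary \ref{width} remains to be
determined. As $\beta(F)\le\lfloor d/2\rfloor+1$ for every form $F$ of degree
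$d$, a better lower bound cannot come from Corollary \ref{lower} alone.
\end{rems}

\begin{thebibliography}{MMQZ}

\bibitem[An]{An} E.~Anders\'en, {\em Volume-preserving automorphisms of
$\C^n$}, Complex Variables Theory Appl. 14 (1990), 223--235.

\bibitem[AL]{AL} E.~Anders\'en, L.~Lempert, {\em On the group of holomorphic
automorphisms of $\C^n$}, Invent. Math. 110 (1992), 371--388.

\bibitem[BST]{BST} V.~Bardakov, V.~Shpilrain, V.~Tolstykh, {\em On the
palindromic and primitive widths of a free group}, J. Algebra 285 (2005),
574--585.

\bibitem[Di]{Di} J.~Dixmier, {\em Sur les alg\`ebres de Weyl}, Bull. Soc. Math.
France 96 (1968), 209--242.

\bibitem[Dr]{Dr} V.~Drensky, {\em Additive primitive length in relatively free
algebras}, arXiv:1812.04585.

\bibitem[FJ]{FJ} C.~Favre, M.~Jonsson, {\em Eigenvaluations}, Ann. Sci. \'Ecole
Norm. Sup. (4) 40 (2007), 309--349.

\bibitem[FZ]{FZ} H.~Flenner, M.~Zaidenberg, {\em Locally nilpotent derivations
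on affine surfaces with a $\C^*$-action}, Osaka J. Math. 42 (2005), 931--974.

\bibitem[FK]{FK} F.~Forstneri\v c, F.~Kutzschebauch, {\em The first thirty years
of Anders\'en-Lempert theory}, arXiv:2111.08802.

\bibitem[Fr]{Fr} G.~Freudenburg, {\em Algebraic theory of locally nilpotent
derivations}, 2nd ed., Encyclopaedia Math. Sci. 136, Springer, 2017.

\bibitem[GY]{GY} J.~H.~Grace, A.~Young, {\em The algebra of invariants},
Cambridge Univ. Press, 1903.

\bibitem[HML]{HML} O.~Hadas, L.~Makar-Limanov, {\em Newton polytopes of
constants of locally nilpotent derivations}, Comm. Algebra 28 (2000),
3667--3678.

\bibitem[IK]{IK} A.~Iarrobino, V.~Kanev, {\em Power sums, Gorenstein algebras,
and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[LP]{LP} S.~Lamy, P.~Przytycki, {\em Presqu'un immeuble pour le groupe
des automorphismes mod\'er\'es}, Ann. H. Lebesgue 4 (2021), 605--651.

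\bibitem[MMQZ]{MMQZ} R.~I.~McLachlan, H.~Z.~Munthe-Kaas, G.~R.~W.~Quispel,
A.~Zanna, {\em Explicit volume-preserving splitting methods for linear and
quadratic divergence-free vector fields}, Found. Comput. Math. 8 (2008),
335--355.

\bibitem[Ren]{Ren} R.~Rentschler, {\em Op\'erations du groupe additif sur le
plan affine}, C. R. Acad. Sci. Paris S\'er. A 267 (1968), 384--387.

\bibitem[Sch]{Sch} A.~Schinzel, {\em On a decomposition of polynomials in
several variables}, J. Th\'eor. Nombres Bordeaux 14 (2002), 647--666.

\end{thebibliography}

\end{document}
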